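\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{Many steady states in a disordered harmonic chain
with Nos\'e--Hoover thermostats}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

In their Letter on heat conduction in mass disordered lattices, Li, Zhao and Hu \cite{LZH} drew two conclusions from simulations with Nos\'e--Hoover thermostats. First, a disordered anharmonic chain appears to conduct heat normally at low temperature. Second, the steady state of a disordered harmonic chain depends on the initial condition. This note proves a strong form of the second statement. When one reservoir is cold enough, a typical chain of $N$ particles has at least $c\log N$ attracting steady states, all with different positive heat currents.

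Dhar \cite{Dhar} objected that uniqueness is a theorem, and ascribed the observation to slow equilibration or to the thermostats. The theorems in question concern Langevin baths and infinite harmonic reservoirs \cite{CL,SL}. The Reply \cite{Reply}, referring to \cite{BLR}, noted that deterministic thermostats are not covered, and left the question open. The closest rigorous work since then concerns a \emph{single} thermostat. There Legoll, Luskin and Moeckel \cite{LLM} and Butler \cite{Butler} constructed KAM tori, which neither attract nor conduct heat. Out of equilibrium, simulations show tori coexisting with a limit cycle for one thermostated oscillator \cite{SHH}, and several attractors in a periodically driven anharmonic chain \cite{KG}. We know of no earlier proof that a chain between two Nos\'e--Hoover thermostats has attractors with different currents.

The model is
\begin{equation}\label{model}
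\begin{gathered}
m_j\ddot q_j=q_{j+1}+q_{j-1}-2q_j-(\delta_{j1}\zeta_L+\delta_{jN}\zeta_R)m_j\dot q_j,
\qquad q_0=q_{N+1}=0,\\
\theta_L^2\dot\zeta_L=m_1\dot q_1^2/T_L-1,\qquad
\theta_R^2\dot\zeta_R=m_N\dot q_N^2/T_R-1 .
\end{gathered}
\end{equation}
The masses are independent and identically distributed in $[m_-,m_+]$, with $m_->0$. We assume that they have a bounded density, and that $\mathbb P(m_j\le m_-+t)\ge t^p$ for some $p$ and all small $t>0$. A uniform distribution of any width qualifies. The heat current is the time average $J=\langle\zeta_Rm_N\dot q_N^2\rangle$, and the local temperature is $T_j=\langle m_j\dot q_j^2\rangle$.

\medskip\noindent
\textbf{Theorem.} \emph{There is $\theta_0$, depending only on $m_\pm$, with the following property. Let $\theta_L\ge\theta_0$, $\theta_R>0$ and $0<\rho<1$. There are $c>0$ and $N_0$ such that, for $N\ge N_0$, the following holds outside a set of masses of probability at most $\rho$.}

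\emph{For all sufficiently small $T_R/T_L>0$, the system \eqref{model} has at least $c\log N$ periodic orbits whose nontrivial Floquet multipliers lie strictly inside the unit circle. Each has $J>0$. The currents of any two differ by a factor of at least $2$, and so do their temperatures $T_{N-1}$.}
\medskip

Each orbit supports a stationary state that gives the time averages for an open set of initial conditions. The thermostat response times do not depend on $N$, and the disorder may be arbitrarily weak. The upper bound on $T_R/T_L$ does depend on the chain, and we do not estimate it.

The idea is as follows. The hot thermostat sustains one mode of frequency $\omega$, localized near it, by supplying just enough gain to balance the leak to the cold end. A more strongly localized mode of frequency $\omega+\Delta$ leaks less and might be expected to take over. But the thermostat couples it to the frequency $\omega-\Delta$, where the disordered chain is far more transparent, and this drains it. We first turn this into a deterministic stability criterion, and then show that many modes satisfy it.

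\medskip
\emph{The linear chain.}---Rescale $q$ so that $T_L=2m_1$, and put
\[
\eps=1/(2\theta_L^2),\qquad n=N-1,\qquad E_*=4/m_- .
\]
We take $\eps$ small in terms of $m_\pm$ only. Constants $C,c$ depend only on $m_\pm$ and, in the probabilistic estimates, on the law of the masses. Constants $C_\eps$ may also depend on $\eps$. None depends on $N$. The limits $\tau\to0$ and $\mu\to0$ below are taken for a fixed chain.

Let $M=\operatorname{diag}(m_1,\dots,m_n)$, and let $\Phi$ be the $n\times n$ tridiagonal matrix with entries $-1,2,-1$. Let $D_j(E)$ be the determinant of $\Phi-EM$ restricted to the sites $j,\dots,n$. Thus
\[
D_j=(2-m_jE)D_{j+1}-D_{j+2},\qquad D_{n+1}=1,\quad D_{n+2}=0 .
\]
The zeros of $D_j$ are simple, lie in $(0,E_*)$, and strictly interlace with those of $D_{j+1}$. The vector $\psi_j=D_{j+1}$ solves $(\Phi-EM)\psi=D_1e_1$. The functions $h=-D_1/D_2$ and $g_a=D_{a+2}/D_{a+1}$ satisfy the usual identities
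\begin{equation}\label{deriv}
h'=\sum_j m_j\frac{\psi_j^2}{\psi_1^2},\qquad
\partial_{m_a}h=E\frac{\psi_a^2}{\psi_1^2},\qquad
g_a'=\sum_{j>a}m_j\frac{\psi_j^2}{\psi_a^2}.
\end{equation}

We shall see that a very cold thermostat acts as a weak damper. We therefore begin with the auxiliary system
\begin{equation}\label{aux}
\dot x=v-\tau x_n\sigma,\qquad M\dot v=-\Phi x-fe_1,\qquad
f=m_1\zeta v_1,\qquad \dot\zeta=\eps(v_1^2-2),
\end{equation}
where $x,v\in\mathbb R^n$ and $\sigma_j=j/N$, so that $\Phi\sigma=e_n$.

Regard $f$ as free for a moment. A solution of the first two equations that is proportional to $e^{\kappa t}$ is determined recursively by its amplitude $\xi=x_n$. In particular $v_1=U\xi$ and $f=F\xi$, with polynomials $U,F$ in $(\kappa,\tau)$. At $\tau=0$ they are $U=\kappa D_2(-\kappa^2)$ and $F=-D_1(-\kappa^2)$, which have no common zero. The energy balance for $\xi=1$ reads
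\begin{equation}\label{energy}
-\re(\bar UF)=\mathcal E\re\kappa+\tau,\qquad
\mathcal E=v^*Mv+x^*\Phi x\ge m_1|U|^2+1 .
\end{equation}

The impedance $Z=-F/U$ has real coefficients and obeys $Z(-\kappa,-\tau)=-Z(\kappa,\tau)$. For imaginary $\kappa$, therefore, $\im Z$ is even in $\tau$, while $\re Z=\tau/|U|^2$ by \eqref{energy}. Hence, at $\tau=0$,
\begin{equation}\label{Z}
Z(i\Omega)=iX(\Omega),\qquad X(\Omega)=h(\Omega^2)/\Omega,\qquad
\partial_\tau Z=-U^{-2}.
\end{equation}
The last identity extends analytically to complex $\kappa$. Also $X'=2h'-h/\Omega^2\ge m_1$, because $Eh'-h=\psi^T\Phi\psi/\psi_1^2>0$.

For complex $|z|\ge2E_*$, the recursion gives $|D_j(z)/D_{j+1}(z)|\ge\max(5,m_j|z|/2)$. The location of the zeros gives $|D_2(z)|\ge|D_2(E)|$ for every $E\in[0,E_*]$. So for $|\kappa|^2\ge2E_*$ and $\tau=0$, the admittance $Y=1/Z$ satisfies
\begin{equation}\label{Y}
|Y|\le C/|\kappa|,\qquad |\partial_{m_a}Y|\le C\,25^{-a},\qquad
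|\partial_\tau Y|\le C D_2(E)^{-2}.
\end{equation}

\medskip
\emph{Periodic orbits.}---We seek solutions of \eqref{aux} for which $(x,v)$ changes sign and $\zeta$ repeats after time $\pi/\omega$. Write $v_1=V=\sum_{k\text{ odd}}V_ke^{ik\omega t}$ and $\zeta=\sum_{k\text{ even}}\zeta_ke^{ik\omega t}$, and use the $\ell^1$ norm $\|\cdot\|$ of the Fourier coefficients. The equations are
\begin{equation}\label{per}
(V^2)_0=2,\qquad \zeta_k=\frac{\eps(V^2)_k}{ik\omega}\ \ (k\neq0),\qquad
Z(ik\omega)V_k=-m_1(\zeta V)_k .
\end{equation}

Take $\tau=0$, $\zeta_0=0$ and $V_k=V_{-k}$, and let $E=\omega^2$ be complex with $|E-E_*|<E_*/2$. The first two equations express $V_1$ and $\zeta$ through $(V_k)_{|k|\ge3}$. By \eqref{Y}, the equations $V_k=-m_1Y(ik\omega)(\zeta V)_k$ for $|k|\ge3$ then define a contraction of a ball of radius $C\eps$. Its fixed point is analytic in $E$ and real for real $E$, and
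\[
V_1=1+O(\eps^2),\qquad \|\zeta\|=O(\eps),\qquad
\zeta_{\pm2}=\pm\frac{\eps}{2i\omega}+O(\eps^2).
\]
The remaining equations, for $k=\pm1$, both say
\begin{equation}\label{root}
h(E)=\phi(E),\qquad \phi:=i\omega m_1(\zeta V)_1/V_1 .
\end{equation}
The function $\phi$ is analytic, and real on the real axis. It depends on $m_a$, $a\ge2$, only through the numbers $Y(ik\omega)$, $|k|\ge3$. Hence, on the disc $|E-E_*|\le E_*/4$,
\begin{equation}\label{phi}
|\phi|+|\phi'|\le C\eps,\qquad |\partial_{m_a}\phi|\le C\eps\,25^{-a}\quad(a\ge2).
\end{equation}
We call a real solution of \eqref{root} in this disc a \emph{root}. Each root gives a periodic orbit $\Gamma$ of \eqref{aux} at $\tau=0$. At a root, $|h|\le1$ and $D_2\ne0$.

\medskip\noindent
\textbf{Proposition.} \emph{There is $\beta\in(0,1/4)$, depending only on $\eps$ and $m_\pm$, with the following property. Let $E=\omega^2\le E_*$ be a root, and suppose that for some $0<d<\beta$:}

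(a) \emph{$h$ has no pole in $[E-d,E+d]$, and $h'\le1/d$ there;}

(b) \emph{$|D_1(E')|+|D_2(E')|\le\beta|D_2(E)|$ for $0\le E'\le E-d/2$.}

\noindent\emph{Then, for all small $T_R>0$, the system \eqref{model} has a periodic orbit with all nontrivial multipliers strictly inside the unit circle. Up to factors $1+O(\eps^2)+o(1)$ as $T_R\to0$, it has}
\begin{equation}\label{J}
J=\sqrt{\frac{T_LT_R}{m_1m_N}}\;\frac1{\omega|D_2(E)|},\qquad
T_{N-1}=\frac{m_{N-1}}{m_1}\,\frac{T_L}{D_2(E)^2}.
\end{equation}

\medskip\noindent
\emph{Proof. Step 1: reduction to two sidebands.} Linearize \eqref{aux} at $\Gamma$, with $\tau=0$. Write $u=\delta v_1$ and $\eta=\delta\zeta$, and now let $f$ denote the variation of the force. Then $f=m_1(\zeta u+V\eta)$ and $\dot\eta=2\eps Vu$.

Consider the linearized flow over time $\pi/\omega$, followed by the change of sign of $(x,v)$. Write its $2n+1$ multipliers as $e^{\pi\lambda/\omega}$ with $|\im\lambda|\le\omega$. They correspond to solutions with
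\[
u=e^{\lambda t}\sum_{k\text{ odd}}u_ke^{ik\omega t},\qquad
\eta=e^{\lambda t}\sum_{k\text{ even}}\eta_ke^{ik\omega t}.
\]
The form $\delta v^*M\delta v+\delta x^*\Phi\,\delta x+m_1|\eta|^2/(2\eps)$ has time derivative $-2m_1\zeta|u|^2$. So $|\re\lambda|\le C\eps$, and all exponents lie in $|\lambda|<9\omega/8$.

For $|\lambda|\le5\omega/4$, we use \eqref{Y} and a Neumann series to solve
\[
u_k=-Y(\lambda+ik\omega)f_k\quad(|k|\ge3),\qquad
\eta_k=\frac{2\eps(Vu)_k}{\lambda+ik\omega}\quad(|k|\ge2)
\]
in terms of $u_{\pm1}$ and $\eta_0$. The solution operator is analytic in $\lambda$ and has norm $O(\eps)$.

From now on $u=(u_+,u_-)$ and $f=(f_+,f_-)$ denote the components $k=\pm1$. We have $u_\pm=U_\pm\xi_\pm$ and $f_\pm=F_\pm\xi_\pm$, where $U_\pm,F_\pm$ are evaluated at $\kappa=\lambda\pm i\omega$. There remain three equations for $(\xi_+,\xi_-,\eta_0)$:
\begin{equation}\label{three}
f=Au+\mathbf b\,\eta_0,\qquad (\lambda-\gamma)\eta_0=\mathbf c^Tu .
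\end{equation}
With $\one=(1,1)^T$, the first terms of the series give
\begin{equation}\label{coef}
\begin{gathered}
A=O(\eps),\qquad A_{\pm\mp}=m_1\zeta_{\pm2}+O(\eps^2),\qquad \gamma=O(\eps^2),\\
\mathbf b=m_1\one+O(\eps),\qquad \mathbf c=2\eps\one+O(\eps^2).
\end{gathered}
\end{equation}
The same elimination applies with a periodic forcing term. So the Floquet resolvent is analytic apart from the inverse of the $3\times3$ system \eqref{three}. A multiplier is therefore algebraically simple if that inverse has a simple pole and the kernel is one-dimensional.

\emph{Step 2: an energy identity.} Since $V$ is even and $\zeta$ is odd in time, the linearized equations are invariant under
\[
(\lambda,u_k,\eta_k,f_k)\mapsto(-\lambda,u_{-k},-\eta_{-k},-f_{-k}).
\]
Hence $\gamma$ is odd, so that $\lambda-\gamma=\lambda(1+O(\eps^2))$. Also $\mathbf b(0)$ and $\mathbf c(0)$ are multiples of $\one$. For $\lambda\ne0$, \eqref{three} reduces to $f=Su$, where
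\[
S=A+\frac{\mathbf b\mathbf c^T}{\lambda-\gamma},\qquad S(-\lambda)=-RS(\lambda)R,
\]
and $R$ exchanges the two components. For imaginary $\lambda$, the equations for $u_k$, $i\eta_k$, $if_k$ have real coefficients, so $S$ has imaginary entries. By \eqref{coef},
\begin{equation}\label{off}
S_{\pm\mp}=\frac{2m_1\eps}{\lambda}\Bigl(1\pm\frac{\lambda}{4i\omega}+O(\eps)\Bigr).
\end{equation}

Thus $P=\operatorname{diag}(S_{-+}/S_{+-},\,S_{+-}/S_{-+})^{1/4}$ is analytic, bounded together with its inverse, real for imaginary $\lambda$, and equal to the identity at $0$. Replace $(\xi,u,f)$ by $(P\xi,Pu,Pf)$. The equation becomes $f=\tilde Su$, where
\begin{equation}\label{sym}
\tilde S=PSP^{-1}=\frac r\lambda\,\one\one^T+B(\lambda),\qquad
r=2m_1\eps(1+O(\eps))>0 .
\end{equation}
The matrix $B$ is analytic and symmetric. It has imaginary entries on the imaginary axis and obeys $B(-\lambda)=-RB(\lambda)R$. The maximum principle and Cauchy's estimate give $B,B'=O(\eps)$ for $|\lambda|\le9\omega/8$. It follows that $|\re u^*Bu|\le C\eps|\re\lambda|\,|u|^2$.

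Combining this with \eqref{energy}, we obtain for every $\xi\in\mathbb C^2$
\begin{equation}\label{key}
\re u^*(\tilde Su-f)=W\re\lambda+\tau|\xi|^2,\qquad W\ge|\xi|^2,
\end{equation}
where $W$ is locally bounded for $\lambda\neq0$. We have kept $\tau$ for later use: \eqref{key} holds when $U_\pm,F_\pm$ are taken at any $\tau$ and any real $\omega$, while $\tilde S$ remains the matrix \eqref{sym}.

At $\tau=0$, \eqref{key} shows that every nonzero exponent is imaginary. It also shows that the inverse of \eqref{three} is $O(1/|\re\lambda|)$ nearby, so the pole is simple.

Next, \eqref{off} gives $|\tilde S_{-+}|\ge c\eps/|\lambda|$. If $f=\tilde Su$, the second row therefore bounds $u_+$ in terms of $u_-$ and $f_-$. Moreover $|f_+-f_-|\le C\eps|u|$ by \eqref{sym}. Thus
\begin{equation}\label{idler}
|u|+|f|+\frac{|u_++u_-|}{|\lambda|}\le C_\eps\bigl(|u_-|+|f_-|\bigr).
\end{equation}
In particular $\xi_-=0$ forces $\xi=0$, so the kernel is one-dimensional. All multipliers other than $1$ are therefore simple.

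\emph{Step 3: there are no small exponents.} Let $\lambda=i\Delta$ with $0<\Delta\le d/(3\omega)$. For small $\beta$, both $(\omega\pm\Delta)^2$ lie in $[E-d,E+d]$, so $U_\pm\ne0$. The equation $f=\tilde Su$ becomes
\[
\Bigl(K(\Delta)-\frac r\Delta\one\one^T\Bigr)u=0,\qquad
K=\operatorname{diag}\bigl(X(\Delta+\omega),X(\Delta-\omega)\bigr)-iB(i\Delta).
\]
The matrix $K$ is real and symmetric. It satisfies $K(0)=-RK(0)R$ and, by (a), $c\le K'\le C/d$. In the basis $(1,1)/\sqrt2$, $(1,-1)/\sqrt2$, its diagonal entries vanish at $0$. Hence $K_{11}\le C$ and $K_{22}\ge c\Delta$. If $\beta$ is small in terms of $\eps$, the determinant satisfies
\[
(K_{11}-2r/\Delta)K_{22}-K_{12}^2\le-cr .
\]
So there is no such exponent. Up to sign, the determinant of \eqref{three} is $(\lambda-\gamma)U_+U_-$ times this one, and so it has a simple zero at $\lambda=0$.

We conclude that all $2n+1$ multipliers are simple and lie on the unit circle. One of them is $1$, and the nonreal ones come in pairs, so none is $-1$.

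\emph{Step 4: the damper moves every multiplier inward.} Since the multiplier $1$ is simple, $\Gamma$ continues smoothly to small $\tau$, keeping its half-period symmetry. The reversal $(x,v,\zeta,t,\tau)\mapsto(-x,v,-\zeta,-t,-\tau)$ shows that its frequency is even in $\tau$.

Fix the phase by $V_1>0$, and put $\Lambda=D_2(E)^{-2}$. Differentiate \eqref{per} at $\tau=0$, using \eqref{Z}, \eqref{Y} and $Z(i\omega)=O(\eps)$. This gives
\begin{gather*}
\sum_{k\ne0}|\partial_\tau\zeta_k|\le C\eps\|\partial_\tau V\|,\qquad
|\partial_\tau\zeta_0|\le C\Lambda+C\eps\|\partial_\tau V\|,\\
\|\partial_\tau V\|\le C\eps\bigl(\Lambda+|\partial_\tau\zeta_0|+\|\partial_\tau V\|\bigr).
\end{gather*}
The bound on $\partial_\tau\zeta_0$ comes from the equation with $k=1$. The last bound comes from those with $|k|\ge3$ and from $(V^2)_0=2$. Hence $\|\partial_\tau V\|+\|\partial_\tau\zeta\|\le C\Lambda$.

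The elimination of Step 1 persists for small $\tau$. It is smooth in $\tau$, because $Y$ is rational and analytic at $\kappa=\infty$. By the last estimate and \eqref{Y}, the $\tau$-derivatives of $A,\mathbf b,\mathbf c,\gamma$ at $0$ are $O(\Lambda)$. We have
\[
\partial_\tau S=\partial_\tau A+\frac{\partial_\tau(\mathbf b\mathbf c^T)}{\lambda-\gamma}
+\frac{\mathbf b\mathbf c^T\,\partial_\tau\gamma}{(\lambda-\gamma)^2}.
\]

Let $\lambda=i\Delta$ be an exponent with $\Delta>0$, and let $\xi$ span its kernel. By Step 3, $d/(3\omega)<\Delta<\omega$, so $E'=(\omega-\Delta)^2\le E-d/2$. Both $P\mathbf b$ and $P^{-1}\mathbf c$ are multiples of $\one$ up to $O(\lambda)$. Hence \eqref{idler} cancels the small denominators in $\partial_\tau S$, and (b) gives
\[
|u^*P(\partial_\tau S)P^{-1}u|\le C_\eps\Lambda\bigl(|u_-|+|f_-|\bigr)^2
\le C_\eps\beta^2|\xi_-|^2 .
\]
Choose $\beta$ so that $C_\eps\beta^2\le1/2$. The perturbed exponent $\lambda(\tau)$ and its kernel vector solve $f=PS(\lambda,\tau)P^{-1}u$. Inserting this in \eqref{key} gives, for $\tau>0$,
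\[
W\re\lambda(\tau)\le-\tfrac12\tau|\xi|^2+o(\tau).
\]
Thus $\re\lambda'(0)<0$. The exponents with $\Delta<0$ are the complex conjugates of these.

\emph{Step 5: the cold thermostat.} In \eqref{model} put $\mu=\sqrt{T_R/m_N}$, $\dot q_N=\mu w$, $m_N\zeta_R=y/\mu$ and $\zeta=\zeta_L$. For $j\le n$ put $x_j=q_j-\sigma_jq_N$ and $v_j=\dot q_j$. The equations for $v$ and $\zeta$ are those of \eqref{aux}. The others are
\begin{gather*}
\dot x=v-\mu w\sigma,\qquad \dot q_N=\mu w,\qquad
\dot y=\mu m_N\theta_R^{-2}(w^2-1),\\
\mu m_N\dot w=x_n-(1+1/N)q_N-yw .
\end{gather*}
On compact subsets of $\{y>0\}$, the fast variable $w$ contracts uniformly. Fenichel's theorem \cite{Fenichel} then gives an attracting, locally invariant manifold
\[
w=\bigl[x_n-(1+1/N)q_N\bigr]/y+O(\mu),
\]
which is $C^3$ in all variables and in $\mu$. We construct it with a symmetric cutoff, so that it respects $q\mapsto-q$.

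On this manifold consider the half-period return map, composed with the change of sign. At $\mu=0$ it is the product of the corresponding map of \eqref{aux} at $\tau=0$ with $(q_N,y)\mapsto(-q_N,y)$. Divide the fixed point equation for $y$ by $\mu$. At $\mu=0$ the resulting equations are solved by $\Gamma$, $q_N=0$ and $y_0=\langle x_n^2\rangle_\Gamma^{1/2}$. Their Jacobian is block triangular and invertible. So the fixed point continues to small $\mu>0$.

At $\mu=0$ the derivative of the return map is block diagonal, and its eigenvalues are simple by Step 3. Only the diagonal blocks therefore contribute to their shifts at first order in $\mu$. To this order the $(x,v,\zeta)$ block is that of \eqref{aux} with $\tau=\mu/y_0$, and Step 4 moves its eigenvalues inward. Up to $o(\mu)$, the other two eigenvalues are
\[
-1+\frac{\pi\mu(1+1/N)}{\omega y_0},\qquad
1-\frac{2\pi\mu m_N}{\theta_R^2\,\omega y_0}.
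\]
This proves stability.

Finally, $J=\mu\langle yw^2\rangle=\mu y_0(1+o(1))$. On $\Gamma$ the Fourier coefficients of $v_n$ are $V_k/D_2(k^2E)$, and $|D_2(k^2E)|\ge|D_2(E)|$. This gives \eqref{J}. \hfill$\square$

\medskip
\emph{The role of disorder.}---It remains to find many roots that satisfy (a) and (b). We fix a small $\alpha>0$ in terms of $\beta$ and $m_\pm$, then a small $\delta>0$, and finally take $N$ large. Put
\[
I=[E_*-\delta^3,E_*],\qquad d=\frac1{4\alpha N},\qquad a_N=\lfloor c_0\log N\rfloor .
\]
The transfer matrix
$\mathsf T_a=\prod_{j=1}^a\left(\begin{smallmatrix}2-m_jE&-1\\1&0\end{smallmatrix}\right)$
maps $(D_{a+1},D_{a+2})^T$ to $\mathbf D=(D_1,D_2)^T$. Choose $c_0>0$ so small that $\mathsf T_a$, $\mathsf T_a^{-1}$ and $\mathsf T_a'$ have norm at most $N^{1/10}$ on $[0,2E_*]$, for all $a\le a_N$ and large $N$.

Let $\nu_a$ be the counting measure of the zeros of $D_{a+1}$ above $E_*-2\delta$. Define
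\begin{gather*}
\mathcal C_a(E)=\sup_{|\re z-E|\le\im z}\Bigl|\int\frac{d\nu_a(t)}{z-t}\Bigr|,\\
\mathcal B_a=\{E\in I:\ \mathcal C_a(E)>\alpha N\ \text{ or }\ g_a'(E)>N^{1/10}\}.
\end{gather*}
The set $\mathcal B_a$ depends only on $m_{a+1},\dots,m_n$.

\medskip\noindent
\textbf{Lemma 1.} \emph{Suppose that $\sum_{j=a_N+2}^n(m_j-m_-)\ge\frac12N\,\mathbb E(m_1-m_-)$. Then, for $a\le a_N$, every root $E\in I\setminus\mathcal B_a$ satisfies} (a) \emph{and} (b).

\medskip\noindent
\emph{Proof.} Write $D=D_{a+1}$ and $g=g_a=\sum_t r_t/(t-\,\cdot\,)$, where $t$ runs over the zeros of $D$ and $r_t>0$. Then $\mathbf D=D\,\mathbf y$ with $\mathbf y=\mathsf T_a(1,g)^T$. Since $E$ is a root, $|\mathbf D(E)|\le\sqrt2\,|D_2(E)|$.

Take imaginary parts in the definition of $\mathcal C_a$, at $z=E+i|t-E|$ and at $z=E+iE_*$. This shows that $D$ has no zero at distance less than $2d$ from $E$, and that $\nu_a$ has mass at most $2E_*\alpha N$. Hence $g'\le4N^{1/10}$ on $[E-d,E+d]$, and $|\mathbf y'|\le CN^{3/10}|\mathbf y(E)|$ there. So $h=-y_1/y_2$ has no pole in this interval, and $h'\le CN^{3/10}$. This proves (a).

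Let $Q$ be the product of the factors $z-t$ over the support of $\nu_a$, possibly with one factor omitted. Then $|Q'/Q|\le(1+2\sqrt2)\alpha N$ in the cone. Integrating along its sides gives
\begin{equation}\label{cone}
|Q(E\pm s)|\le|Q(E\pm s+is)|\le e^{6\alpha Ns}|Q(E)|\qquad(s>0).
\end{equation}

First let $E'=E-s\ge E_*-\delta$. More than $N/2+1$ zeros of $D$ lie at or below $E_*-2\delta$, and each has $0<(E'-t)/(E-t)\le e^{-s/E_*}$. Take $\alpha\le1/(24E_*)$. Then $D$, and every polynomial $D/(t-\,\cdot\,)$, is smaller in modulus at $E'$ than at $E$ by a factor $e^{-Ns/(4E_*)}$. The partial fractions of $g$ give
\[
\bigl|D(E')\,[g(E')-g(E)]\bigr|\le s\,g'(E)\,e^{-Ns/(4E_*)}|D(E)| .
\]
Also $|\mathbf y(E')-\mathbf y(E)|\le N^{1/5}\bigl(s+|g(E')-g(E)|\bigr)|\mathbf y(E)|$. Therefore
\[
|\mathbf D(E')|\le(1+2N^{3/10}s)\,e^{-Ns/(4E_*)}|\mathbf D(E)|
\le e^{-Ns/(8E_*)}|\mathbf D(E)| .
\]
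For $s\ge d/2$ this gives (b), provided that $2e^{-1/(64\alpha E_*)}\le\beta$.

Now let $0\le E'\le E_*-\delta$. Expand $D_j(E')$ in the variables $E'(m_k-m_-)$. Up to sign, each coefficient is a product of determinants of homogeneous segments of mass $m_-$. For a segment of length $l$, this determinant has the form $\sin((l+1)\vartheta)/\sin\vartheta$. Its modulus is thus at most $l+1$, which is the determinant of $\Phi$ on that segment. Hence
\[
|D_j(E')|\le\Psi_j(E'):=\det\bigl[\Phi+E'(M-m_-)\bigr]_{j,\dots,n},
\]
with equality at $E'=E_*$. Since $(H^{-1})_{kk}\ge1/H_{kk}$ for $H>0$, we have $(\log\Psi_j)'\ge c\sum_{k\ge j}(m_k-m_-)$. The recursion also gives $|D_{a+2}(E_*)|\le|D(E_*)|$. So
\[
|\mathbf D(E')|\le2N^{1/10}e^{-c\delta N}|D(E_*)| .
\]
The lower zeros are at distance at least $\delta$ from $I$. With \eqref{cone}, this yields
\[
|D(E_*)|\le e^{2\delta^2N}|D(E)|\le N^{1/10}e^{2\delta^2N}|\mathbf D(E)| .
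\]
For small $\delta$ and large $N$, (b) follows. \hfill$\square$

\medskip
Put $L=\lceil\delta^{-13}\rceil$. Call a site $a\in[a_N/2,a_N]$ \emph{light} if $m_j\le m_-+1/L$ for all $|j-a|\le L$. This event has a probability $\pi_0>0$ that does not depend on $N$.

\medskip\noindent
\textbf{Lemma 2.} \emph{As $N\to\infty$, uniformly in $a$, the Lebesgue measure of $\mathcal B_a$ satisfies}
\[
\mathbb E\bigl(|\mathcal B_a|\ \big|\ a\text{ is light}\bigr)
\le C\alpha^{-1}2^{-\delta^{-1/3}}+o(1).
\]

\noindent
\emph{Proof.} The nontangential maximal function of the Cauchy transform of a finite measure obeys the classical weak type inequality \cite{Garnett}
\[
|\{\mathcal C_a>\alpha N\}|\le C\nu_a(\mathbb R)/(\alpha N).
\]
We bound $\nu_a(\mathbb R)$ by the usual Lifshitz tail argument \cite{Simon}. After the substitution $x_j\mapsto(-1)^jx_j$, it is the number of negative eigenvalues of $\Phi+E_*(M-m_-)-2\delta M$ on the sites $a+1,\dots,n$.

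Cut these sites into blocks of length $\ell=\lceil\delta^{-1/3}\rceil$, and drop the nonnegative bond terms between blocks. Suppose that a block contains a mass above the median of the distribution. Then its quadratic form is at least $(c\ell^{-2}-2\delta m_+)\sum x_j^2\ge0$. So $\nu_a(\mathbb R)$ is at most the number of sites outside such blocks. Its conditional mean is therefore at most $2^{-\ell}N+C(L+\ell)$.

For the other condition, fix $E\in I$. Let $\hat D_k$ be the determinant of $\Phi-EM$ on the sites $a+1,\dots,a+k$, with the masses extended to an infinite independent sequence. Expanding $D_{a+1}$ along row $j=a+k$ gives, almost surely,
\[
\psi_a/\psi_j=\hat D_{k-1}\,(s_j-m_jE),
\]
where $s_j$ does not depend on $m_j$. The density is bounded, so outside an event of probability $Ct$ we have $|s_j-m_jE|\ge t/k^2$ for all $k$. By \eqref{deriv}, then,
\[
g_a'(E)\le Ct^{-2}\sum_{k\ge1}k^4\hat D_{k-1}^{-2}.
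\]

The law of this series does not depend on $a$ or $N$. By Furstenberg's theorem, $|\hat D_k|+|\hat D_{k-1}|$ almost surely grows at a positive exponential rate for each $E>0$ \cite{Furstenberg}. The bounded density and the Borel--Cantelli lemma give $|\hat D_k|\ge k^{-2}|\hat D_{k-1}|$ for all large $k$. So the series converges almost surely, and $\mathbb P(g_a'(E)>N^{1/10})\to0$ uniformly in $a$. Integrate over $E\in I$ by dominated convergence, and divide by $\pi_0$. \hfill$\square$

\medskip
For a root $E$, define its weight at the site $a$ by
\[
w_a(E)=\frac{\psi_a^2}{\psi^TM\psi-\phi'\psi_1^2}.
\]
By \eqref{phi}, $w_a\ge0$ and $\sum_aw_a(E)\le2/m_-$. All sums over $E$ below run over roots.

\medskip\noindent
\textbf{Lemma 3.} \emph{If $a$ is light, then $\sum_{E\in I}w_a(E)\ge c_1\delta^3$, where $c_1>0$ depends only on $m_\pm$. Moreover, for any $a\ge2$, any values of the other masses and any Borel set $\mathcal B\subset I$,}
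\begin{equation}\label{avg}
\int_{m_-}^{m_+}\sum_{E\in\mathcal B}w_a(E)\,dm_a\le C|\mathcal B|+C2^{-a}.
\end{equation}

\noindent
\emph{Proof.} On the disc $|z-E_*|<E_*/4$, consider the meromorphic matrix
\[
G(z)=\bigl(zM-\Phi-\phi(z)e_1e_1^T\bigr)^{-1}.
\]
Since $|\im\phi|\le C\eps|\im z|$, its norm is at most $C/|\im z|$. Its poles are therefore real and simple. They are the roots, and the residue of $G_{aa}$ is $w_a$.

Let $\chi$ be smooth and supported within $E_*/8$ of $E_*$. Let $\tilde\chi(x+iy)$ be $\chi+iy\chi'-y^2\chi''/2$, multiplied by a fixed cutoff in $y$ that keeps its support inside the disc. Then $|\bar\partial\tilde\chi|\le C\|\chi\|_{C^3}y^2$. As in the Helffer--Sj\"ostrand calculus, the Cauchy--Pompeiu formula gives
\begin{equation}\label{HS}
\sum_E\chi(E)w_a(E)=-\frac1\pi\int\bar\partial\tilde\chi\;G_{aa}\,dx\,dy .
\end{equation}
A fixed $\chi\ge0$ that equals $1$ near $E_*$ shows that $\sum_{E\in I}w_1(E)\le C$.

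Let $a$ be light, and let $G^0=(zm_--\Phi_{\mathbb Z})^{-1}$ be the resolvent of the infinite homogeneous chain. Multiply $G^0e_a$ by the function $\max(0,1-|j-a|/L)$ and apply $G^{-1}$. The result is $e_a$, up to an error of norm $C/(L|\im z|)$. Thus
\[
|G_{aa}-G^0_{aa}|\le\frac{C}{L|\im z|^2}.
\]
With $G^0$ in place of $G$, the right side of \eqref{HS} equals $\int_0^{E_*}\chi\,dE/[\pi m_-\sqrt{E(E_*-E)}]$. Choose $0\le\chi\le1$ supported in $I$, with $\int\chi\ge\delta^3/2$ and $\|\chi\|_{C^3}\le C\delta^{-9}$. Then $\sum_{E\in I}w_a\ge c\delta^3-C\delta^{-9}/L$, which proves the first claim.

The second claim adapts the spectral averaging argument of Wegner \cite{Wegner}. Roots with $\psi_a^2\le2^{-a}\psi_1^2$ have total weight at most $2^{-a}\sum_{E\in I} w_1\le C2^{-a}$. Wherever $0<|\psi_1/\psi_a|<2^{a/2}$, \eqref{deriv} and \eqref{phi} give
\[
\partial_{m_a}(h-\phi)\ge\tfrac12E\,\psi_a^2/\psi_1^2>0 .
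\]
So the remaining roots move with speed $|dE/dm_a|\ge Ew_a/2$.

For fixed $E$, the ratio $\psi_1/\psi_a$ is affine in $m_a$. The condition on it therefore defines at most two intervals of $m_a$, and $h-\phi$ is strictly increasing on each. Hence each $E$ is such a root for at most two values of $m_a$. Changing variables from $m_a$ to $E$ proves \eqref{avg}. \hfill$\square$

\medskip
\emph{Proof of the Theorem.}---Choose $k\ge c\,a_N/L$ sites in $[a_N/2,a_N]$, spaced $2L+1$ apart. Each is light with probability $\pi_0$, independently of the others. With probability tending to $1$, at least $k\pi_0/2$ of them are light and the hypothesis of Lemma 1 holds.

Given that $a$ is light, $m_a$ is independent of the other masses and has density at most $CL^p$. The set $\mathcal B_a$ does not depend on $m_a$. Summing over the chosen sites, Lemmas 2 and 3 give
\[
\mathbb E\sum_{a\text{ light}}\ \sum_{E\in\mathcal B_a}w_a(E)
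\le Ck\pi_0L^p\bigl(\alpha^{-1}2^{-\delta^{-1/3}}+o(1)\bigr).
\]
Since $L$ grows only as a power of $1/\delta$, we can fix $\delta$ so that the right side is at most $\rho\,c_1\delta^3k\pi_0/8$ for large $N$. Markov's inequality and Lemma 3 then show that, with probability at least $1-\rho$, the hypothesis of Lemma 1 holds and
\[
\sum_{a\text{ light}}\ \sum_{E\in I\setminus\mathcal B_a}w_a(E)\ge\tfrac14c_1\delta^3k\pi_0 .
\]

One root contributes at most $2/m_-$ to this double sum. So at least $c\log N$ distinct roots occur in it, where $c>0$ now depends also on $\rho$ and $\theta_L$. By Lemma 1, all of them satisfy (a) and (b), and $d<\beta$ for large $N$. There are finitely many, so the Proposition applies to all of them at once when $T_R/T_L$ is small.

Let $E'<E$ be two of these roots. By (a), $h-\phi$ is strictly increasing on $[E-d,E]$, so $E'<E-d$. Then (b) gives $|D_2(E')|\le|D_2(E)|/4$. By \eqref{J}, the two currents differ by a factor greater than $2$, and so do the two values of $T_{N-1}$. \hfill$\square$

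\medskip
The theorem also bears on the first conclusion of \cite{LZH}. Add a quartic term to the springs, which gives the disordered Fermi--Pasta--Ulam chain. After the rescaling above, its coefficient is proportional to $T_L$. Hyperbolic attracting orbits survive perturbations that are small in $C^1$. Fix a chain and a ratio $T_R/T_L$ as in the Theorem. At all sufficiently low temperatures, the anharmonic chain then also has at least $c\log N$ attractors with different currents. In this regime a conductivity measured with Nos\'e--Hoover thermostats depends on the initial condition.

Finally, we return to the objection about equilibration times. The theorem does not cover a prescribed temperature ratio, so it does not decide what caused the particular profiles seen in \cite{LZH}. It leaves uniqueness for Langevin baths untouched. Where it applies, however, the different steady states have disjoint, open, invariant basins, and the dependence on the initial condition persists for all time.

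\end{document}
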